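# Ratio Programs and the Segment Number of Bounded Treewidth Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given a planar graph $G$ and an integer $s$, Segment Number asks whether $G$ has a planar straight-line drawing made of at most $s$ line segments. Its complexity with respect to treewidth was left open by Cornelsen et al. We prove that the problem is $\exists\mathbb R$-complete on graphs of treewidth at most four. The proof rests on ratio programs, a simple model of computation over the reals that can be run on the slopes of the edges at a cut of constant size. The same tools give NP-hardness for graphs of pathwidth three that become disjoint paths after the deletion of three vertices, for graphs of constant bandwidth, and for graphs of constant treedepth.

## 1 Introduction

A *segment* of a planar straight-line drawing is a maximal set of edges that together form a line segment. The *segment number* $\operatorname{seg}(G)$ of a planar graph $G$ is the least number of segments in any such drawing of $G$. It was introduced by Dujmović et al. [5] and is a standard measure of visual complexity. The Segment Number problem asks whether $\operatorname{seg}(G)\le s$, for a given integer $s$. No embedding is prescribed.

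Durocher et al. [6] proved NP-hardness for a fixed embedding, and Okamoto et al. [10] proved that Segment Number is $\exists\mathbb R$-complete. Both proofs use graphs of line arrangements, whose treewidth grows with the number of lines. Efficient algorithms are known for several classes of small treewidth, including trees [5], cacti [8], subdivisions of outerpaths [1], and series-parallel graphs of maximum degree three [11]. For 2-trees and planar 3-trees, constant-factor approximations are known [5,8].

These algorithms suggest parameterizing the problem by treewidth. Cornelsen et al. [3] gave FPT algorithms for three other parameters: the segment number, the line cover number, and the vertex cover number. They list treewidth first among their open problems. To our knowledge, neither an XP algorithm nor any hardness result was known for it.

**Contribution.** We show that a constant bound on the treewidth does not make the problem any easier.

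**Theorem 1.** *Segment Number is $\exists\mathbb R$-complete for planar graphs of treewidth at most four and pathwidth at most five.*

NP-hardness already holds for a much smaller class.

**Theorem 2.** *Segment Number is NP-hard for planar graphs of pathwidth at most three that become a disjoint union of paths after the deletion of three vertices.*

We also prove NP-hardness for constant bandwidth (Theorem 3) and constant treedepth (Theorem 4). The vertex cover algorithm of [3] therefore has no counterpart for any of the following parameters.

**Corollary 1.** *Unless $\mathrm P=\mathrm{NP}$, Segment Number is not in XP when parameterized by treewidth, pathwidth, feedback vertex number, bandwidth, or treedepth.*

**Proof strategy and paper organization.** If many segments pass through one vertex, their slopes are visible on both sides of it. A small cut can thus transmit arbitrarily many real numbers. Cornelsen et al. [3] align edges in this way to draw chains of copies of $K_{2,k}$ optimally. We add paths across such chains, which makes the slopes depend on each other.

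Section 2 explains how alignments are enforced. Section 3 introduces *double fans*, which pass a list of slopes from one vertex to another, and *ratio programs*, which compute on such a list by local steps. Section 4 turns each step into a graph of treewidth at most four. Encoding arithmetic by incidences goes back to von Staudt and underlies the universality results of Mnëv [9] and Shor [13]; the issue here is to do it at constant width and without a prescribed embedding. Section 5 proves Theorems 2–4, and Section 6 lists open problems. Statements marked (\*) are proved in the appendix.

## 2 Preliminaries

**Drawings.** All drawings are planar and straight-line. Two edges $xy$ and $xz$ are *aligned* at $x$ if they leave $x$ in opposite directions; we then say that $x$ *pairs* $y$ with $z$. The number of segments equals the number of edges minus the number of aligned pairs [3]. A path is *straight* if any two consecutive edges of it are aligned. A single edge is straight. We use three elementary facts about a drawing of a graph $H$.

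- **D1.** Two vertices are joined by at most one straight path. In particular, no vertex pairs two adjacent vertices.
- **D2.** If the vertices of $H-c$ are split into two sets that induce connected subgraphs, then the edges from $c$ to either set are consecutive around $c$.
- **D3.** If $c$ has degree $2M$ and $M$ aligned pairs, then the $i$-th edge around $c$ is aligned with the $(i+M)$-th. Any $M$ consecutive edges span an angle smaller than $\pi$.

For D2, note that otherwise a cycle through $c$ and one set would separate two vertices of the other set.

**Demands.** A *demand function* on $H$ gives each vertex $x$ an integer $d(x)$ with $0\le 2d(x)\le\deg(x)$. A drawing of $H$ is *good* if it has at least $d(x)$ aligned pairs at every vertex $x$. Let $H^+$ be obtained by attaching $\deg(x)-2d(x)$ new leaves to each vertex $x$. Leaves are used for the same purpose in [2,10].

**Lemma 1 (\*).** *$H$ has a good drawing if and only if $\operatorname{seg}(H^+)\le |E(H)|-\sum_x d(x)$.*

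**Parameters and source problems.** A *tree-decomposition* is a tree whose nodes are sets of vertices, called *bags*, such that every edge lies in a bag and the bags containing any vertex form a non-empty subtree. Its width is the largest bag size minus one. The *treewidth* is the least possible width, and the *pathwidth* is the least width when the tree is a path. The *bandwidth* is the least $k$ such that the ends of every edge are at most $k$ positions apart in some vertex order. The *treedepth* is the least number of rounds that erase the graph, where a round deletes one vertex from each component.

It is $\exists\mathbb R$-complete to decide whether a system of equations of the forms $x=1$, $x+y=z$ and $xy=z$ has a real solution. This follows from the completeness of systems of quadratic equations [12] by naming all intermediate results. We also use two NP-complete problems [7], Subset Sum and 3-Partition. In the latter we are given positive integers $\ell_1,\dots,\ell_{3k}$ in unary, with sum $kB$, and must split them into $k$ groups of sum $B$. By scaling, we assume that every $\ell_j\ge3$.

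## 3 Double Fans and Ratio Programs

**Double Fans.** All our graphs are assembled from the following piece.

**Definition 1.** A *double fan* consists of two *hubs* $u,v$, a $u$–$v$ path called the *base*, a path disjoint from the base called the *rim*, and paths called *spokes*. Each rim vertex has a spoke to $u$, a spoke to $v$, or one to each. The inner vertices of a spoke belong to no other of these paths. A rim vertex is *double* if it has two spokes and *single* otherwise. The ends of the rim are double.

A double fan is *taut* in a drawing if its base and spokes are straight and, at each single vertex, two of the three fan edges are aligned.

**Lemma 2.** *At a rim vertex of a taut double fan, only the two rim edges can form an aligned pair of fan edges.*

*Proof.* Two aligned spokes would form a second straight $u$–$v$ path, contradicting D1. Orient the rim, and suppose that at some vertex a spoke is aligned with the outgoing rim edge. Let $x$ be the last such vertex, and say the spoke leads to $u$. Let $y\ne x$ be the last vertex of the maximal straight subpath of the rim that starts at $x$.

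There is a straight path from $u$ through $x$ to $y$, so $y$ has no spoke to $u$. Hence $y$ is single, and two of its three fan edges are aligned. They are not the two rim edges, by maximality. They are not the spoke and the outgoing edge, by the choice of $x$. They are not the spoke and the incoming edge, since this would give a second straight $u$–$v$ path. This is a contradiction. Reversing the orientation handles incoming rim edges. ∎

Call the line through $u$ and $v$ the *axis*. For a point $z$ off the axis, put
$$p(z)=\cot\angle vuz,\qquad q(z)=\cot\angle uvz .$$
We call $(p,q)$ the *chart* of $(u,v)$. If $u=(0,0)$, $v=(1,0)$ and $z=(\xi,\eta)$, then $p=\xi/|\eta|$ and $q=(1-\xi)/|\eta|$. So on each side of the axis, the chart is a projective bijection onto the half-plane $p+q>0$, and it maps line segments to line segments. The segment $zu$ becomes the upward vertical ray from $z$, and $zv$ becomes the rightward horizontal ray.

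Write $z\prec z'$ if $z$ and $z'$ are on the same side of the axis, $p(z)<p(z')$ and $q(z)<q(z')$. This means that $z'$ lies in the interior of the triangle $uzv$. The next facts are immediate.

- **C1.** If $z_1\prec\dots\prec z_k$, then the segments $uv$, $z_iu$, $z_iv$ and $z_iz_{i+1}$ form a planar drawing.
- **C2.** Let $z,z'$ be on opposite sides of the axis. Then $uz$ and $uz'$ are aligned if and only if $p(z')=-p(z)$. Likewise, $vz$ and $vz'$ are aligned if and only if $q(z')=-q(z)$.
- **C3.** Let $v$ lie between $u$ and $w$ on the axis, and let $z,z'$ be on opposite sides. Then $vz$ and $vz'$ are aligned if and only if $q(z)$ in the chart of $(u,v)$ equals $p(z')$ in the chart of $(v,w)$.

**Lemma 3.** *Consider taut double fans in one drawing that share their base and are otherwise disjoint.*

*(a) No double vertex is on the axis, and the double vertices on one side are totally ordered by $\prec$.*

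*(b) A straight subpath of a rim with at least three double vertices lies on one side of the axis. In the chart, it lies on a line of positive slope.*

*(c) If a rim lies on one side, its double vertices form an interval of the order in (a), and the rim visits them monotonically.*

*Proof.* (a) A double vertex on the axis would have a spoke that overlaps the base. If $z,z'$ are on the same side with $p(z)\le p(z')$ and $q(z)\ge q(z')$, then their spokes meet at the point $(p(z'),q(z))$.

(b) Two of the double vertices are on the same side, say $z\prec z'$. The line through them has positive slope in the chart, and it meets the axis in the interior of the base. The subpath avoids the base, so it avoids the axis.

(c) If $z\prec z''\prec z'$ are double vertices, then the base and the spokes of $z''$ form a cycle that separates $z$ from $z'$. So double vertices that are consecutive along a rim are also consecutive in the order. The claim follows because the rim repeats no vertex. ∎

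**Ratio Programs.** A *state* of length $n$ is a sequence $(\rho_1,\dots,\rho_n)$ of positive reals. The state of an increasing sequence $w_0<\dots<w_{n+1}$ is given by
$$\rho_i=\frac{w_{i+1}-w_i}{w_i-w_{i-1}}.$$
It determines the sequence up to an increasing affine map.

**Definition 2.** A *ratio program* consists of an initial length and a sequence of instructions of the following kinds. In each case $2\le i\le n-1$, where $n$ is the larger of the lengths before and after the instruction.

- $\mathsf{free}(i)$ replaces $\rho_i$ by an arbitrary positive real.
- $\mathsf{test}(i)$ requires $\rho_i=1$ and changes nothing.
- $\mathsf{merge}(i)$ replaces $(\rho_{i-1},\rho_i,\rho_{i+1})=(a,x,b)$ by the pair $\bigl(a(1+x),\ \frac{bx}{1+x}\bigr)$.
- $\mathsf{split}(i)$ replaces a state by any state that $\mathsf{merge}(i)$ maps to it.

A *run* is a sequence of states that obeys the instructions; its first state is arbitrary. A program is *feasible* if it has a run.

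A direct calculation shows that $\mathsf{merge}(i)$ is the effect of deleting $w_i$ from the sequence. Also, $\mathsf{test}(i)$ says that $w_i$ is the midpoint of $w_{i-1}$ and $w_{i+1}$.

**Lemma 4.** *Deciding whether a ratio program is feasible is $\exists\mathbb R$-hard.*

*Proof.* We keep one untouched entry at each end of the state and ignore the bounds on $i$ from now on. We encode a *list* $(x_1,\dots,x_k)$ of positive reals by the states
$$(*,*,x_1,*,*,x_2,*,*,\dots,x_k,*,*),$$
where the stars are arbitrary positive reals. By freeing, merging and splitting, a block of at least two stars can be given any length of at least two, and any values. A star can be forced to be $1$ by freeing and testing it.

Call a relation between lists *programmable* if some program has a run from an encoding of $X$ to an encoding of $Y$ exactly when $X$ and $Y$ are related. We let such programs free all stars at their start and end, so the choice of encodings is irrelevant. Programmable relations can be composed, and they can be applied to consecutive entries of a longer list. They can also be inverted, by reversing the program and exchanging $\mathsf{merge}$ with $\mathsf{split}$. We build up the relations we need.

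1. *Deleting and inserting.* To delete an entry, treat it as a star. The inverse inserts an arbitrary entry. Testing the new entry inserts the constant $1$.

2. *Spreading.* A split followed by a test of the middle entry turns two adjacent state entries $(a,b)$ into $(a/2,1,2b)$. Applied to $(x,*)$, this programs $x\mapsto x/2$, and hence $x\mapsto 2x$. A second application, to $(1,2b)$, gives $(a/2,1/2,1,4b)$. After freeing the middle entries we have $(a/2,*,*,4b)$. We call this *spreading* $(a,b)$.

3. *The map $f(x,y)=x(1+y)$.* Scale the list to $(x/2,4y)$ and spread in reverse, so that $x$ and $y$ become adjacent in the state. Then merge $(x,y,*)$ into $(x(1+y),*)$.

4. *Copying and comparing.* Lengthen both blocks of stars next to $x$, and force the two neighbors of $x$ to be $1$. Merge $(1,x,1)$ and spread the result. This programs
$$x\mapsto\Bigl(\frac{1+x}{2},\ \frac{4x}{1+x}\Bigr).$$
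Both coordinate functions are injective, and each is programmable by deleting the other entry. Applying their inverses gives $x\mapsto(x,x)$. The inverse of this relation checks that two consecutive entries are equal and keeps one of them.

5. *Multiplying.* The successor $y\mapsto f(1,y)=1+y$ is programmable. Its inverse followed by $f$ gives $(x,y)\mapsto xy$, for $x>0$ and $y>1$.

6. *Adding.* Let $x>1$. Copy $x$, insert an arbitrary $t$, and copy $t$ to obtain $(x,t,t,x)$. Steps 3 and 5 turn this into $(x+tx,\ tx)$. Compare $tx$ with a following entry $y$ and delete it. This programs $(x,y)\mapsto x+y$.

7. *Swapping.* Let $z>x$. In the list $(x,z)$, apply the inverse of multiplication to $z$ and compare the first factor with $x$. This programs $(x,z)\mapsto(x,z/x)$. For $x,y>1$ we obtain
$$(x,y)\mapsto(x,xy)\mapsto(x,xy,xy)\mapsto(x,y,xy)\mapsto(y,xy)\mapsto(y,x).$$
This is a multiplicative form of the usual crossover for planar equation systems [4].

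Thus we can guess reals greater than $1$ (insert an entry and take its successor), and we can copy, move, increment, add, multiply and compare them. Now take a system of equations as in Section 2. Write each variable as $x=x^+-x^-$ with $x^+,x^->1$. The three kinds of equations become
$$x^+=x^-+1,\qquad x^++y^++z^-=x^-+y^-+z^+,$$
$$x^+y^++x^-y^-+z^-=x^+y^-+x^-y^++z^+.$$
The program guesses all values $x^\pm$. For each equation, it moves copies of the operands to the end of the list, evaluates both sides, compares them, and deletes the result. It can be built in polynomial time, and it is feasible if and only if the system has a solution. ∎

## 4 The Reduction

**Overview.** Let $\Pi$ be a ratio program with $T\ge1$ instructions. We build a graph $H(\Pi)$ with demands whose good drawings describe the runs of $\Pi$. It has hubs $c_0,\dots,c_T$, and the $t$-th instruction becomes a double fan between $c_{t-1}$ and $c_t$, called *stage* $t$. The state after $t$ instructions is stored in the slopes of the spokes at $c_t$.

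**The graph.** Stage $t$ has hubs $u=c_{t-1}$ and $v=c_t$, base $u\,m_t\,v$, and rim $r_0,\dots,r_{n+1}$, where $n$ is as in Definition 2. We add the edge $r_{n+1}m_t$. If $t<T$, we also join $m_t$ to the first rim vertex of stage $t+1$.

We set $d(m_t)=2$ for $t<T$ and $d(m_T)=1$. The hubs $c_0$ and $c_T$ have demand $0$. Every other hub will have equally many edges in its two stages, and its demand is half its degree.

By default, all rim vertices are double and all spokes are edges. The ends of the rim have demand $0$, and the other rim vertices have demand $1$. The instruction modifies this as follows.

**The instruction is $\mathsf{free}(i)$.** We set $d(r_i)=0$.

**The instruction is $\mathsf{merge}(i)$ or $\mathsf{split}(i)$.** We remove the spoke $r_iv$ for a merge, and the spoke $r_iu$ for a split.

**The instruction is $\mathsf{test}(i)$.** Write $x,y,z$ for $r_{i-1},r_i,r_{i+1}$. Subdivide the spokes $xu$, $xv$, $yu$, $yv$ by new vertices $x_u,x_v,y_u,y_v$. Add the paths $x_uy_uz$, $\;x_vy_vz$ and $x_u\,y\,x_v$; see Fig. 1. The demands are $1$ at $x,x_u,x_v$; $2$ at $y,y_u,y_v$; and $3$ at $z$.

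```
    u       u       u
    |       |       |
   x_u-----y_u------z------ v
    |  \    |    /  |
    |    \  |  /    |
    |       y------y_v----- v
    |    /     \    |
    |  /         \  |
    x--------------x_v----- v
```

**Fig. 1.** Part of a test stage, in the chart of $(u,v)$. The rim is the diagonal $x,y,z$.

**Lemma 5.** *In a good drawing of $H(\Pi)$, each rim lies on one side of its axis and is increasing under $\prec$. Let $w^0$ list the $p$-values of the spokes to $c_0$, and let $w^t$ list the $q$-values of the spokes to $c_t$ in stage $t$, in rim order. Then the states of $w^0,\dots,w^T$ form a run of $\Pi$.*

*Proof.* **Bases.** The vertex $r_{n+1}$ is adjacent to $u$ and $v$, so $m_t$ pairs it with neither. The demand of $m_t$ then forces the base to be straight.

**Test stages.** Each pair excluded in this part is excluded by D1. The vertex $y_u$ has two aligned pairs, and $y$ is adjacent to $x_u$ and $z$. So $y_u$ pairs $y$ with $u$, and $x_u$ with $z$. The same holds for $y_v$, with $u$ and $v$ exchanged.

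All six edges at $z$ are in aligned pairs. The hub $u$ is joined by straight paths that avoid $z$ to $r_{i+2}$, $y_u$, $y$ and $v$. So $z$ pairs $u$ with $y_v$. Symmetrically it pairs $v$ with $y_u$, and therefore $y$ with $r_{i+2}$. In particular, the paths $x_uy_uzv$ and $x_vy_vzu$ are straight.

Among the neighbors $x,u,y_u,y$ of $x_u$, the only possible pairs are $\{x,u\}$ and $\{x,y_u\}$. Likewise, $x_v$ pairs $x$ with $v$ or with $y_v$. Suppose that $x_u$ pairs $x$ with $y_u$, so that $xx_uy_uzv$ is straight. Then either choice at $x_v$ gives a second straight path from $x$, to $v$ or to $z$. Hence $xx_uu$ is straight, and by symmetry so is $xx_vv$.

Every neighbor of $y$ other than $y_u$ now has a straight path to $u$ that avoids $y$. As $yy_uu$ is straight, $y$ pairs $y_u$ with no vertex. The same holds for $y_v$. Since $x$ is adjacent to $x_u$ and $x_v$, the two pairs at $y$ are $\{x,z\}$ and $\{x_u,x_v\}$.

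**Rims.** Every stage is now known to be taut. By Lemma 2 and the previous part, the rim is straight at all inner vertices, except possibly at $r_i$ for $\mathsf{free}(i)$. So the rim consists of one or two straight subpaths, each with at least three double vertices. By Lemma 3, it lies on one side of the axis and is monotone. It is increasing, since otherwise the edge $m_tr_{n+1}$ would cross a spoke of $r_n$.

**Hubs.** Let $0<t<T$. List the edges of stage $t$ at $c_t$, with the spokes in rim order and the base edge last. They are in angular order and span an angle smaller than $\pi$. The same holds for the edges of stage $t+1$ at $c_t$. The alignments at $c_t$ therefore form a bijection between the two lists, which either preserves or reverses their order.

A reversal would pair $m_t$ with the first rim vertex of stage $t+1$, and these two are adjacent. So the order is preserved. The two bases are thus aligned, and by C3 the $p$-values of the spokes to $c_t$ in stage $t+1$ are exactly $w^t$.

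**The run.** On each straight part of the rim of stage $t$, the coordinate $q$ is an increasing affine function of $p$. For $\mathsf{free}(i)$, all ratios of $w^{t-1}$ and $w^t$ other than the $i$-th therefore agree. For $\mathsf{merge}(i)$, the sequence $w^t$ is an increasing affine image of $w^{t-1}$ with $w_i^{t-1}$ deleted. The case of $\mathsf{split}(i)$ is symmetric.

For $\mathsf{test}(i)$, all ratios agree. Moreover, the straight paths found above give $x_u=(p(x),q(z))$ and $x_v=(p(z),q(x))$ in the chart. So $x,x_v,z,x_u$ are the corners of a rectangle, and $y$ lies on both of its diagonals. Hence $y$ is its center, and $\rho_i=1$. ∎

**Lemma 6.** *The graph $H(\Pi)$ is planar. If $\Pi$ is feasible, then $H(\Pi)$ has a good drawing with $c_0=(0,0)$, $c_T=(T,0)$, and all other vertices at abscissae strictly between $0$ and $T$.*

*Proof.* Take a run, and choose increasing sequences $w^0,\dots,w^T$ of positive reals with these states. Put $c_t=(t,0)$. Draw odd stages above the axis and even stages below it.

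In the chart of stage $t$, give the vertices with a spoke to $u$ the $p$-values $w^{t-1}$, and those with a spoke to $v$ the $q$-values $w^t$. Place a single vertex on the segment between its rim neighbors. Because the states form a run, the rim is straight wherever its demands require it. By C1 there are no crossings, and by C3 all edges at the inner hubs are in aligned pairs.

In a test stage, place
$$x_u=(p(x),q(z)),\quad y_u=(p(y),q(z)),\quad x_v=(p(z),q(x)),\quad y_v=(p(z),q(y)).$$
As $\rho_i=1$, the vertex $y$ is the center of the rectangle. We obtain Fig. 1, which meets all demands. No other spoke meets this rectangle.

All chart coordinates are positive, so the rim of stage $t$ has its abscissae in $(t-1,t)$. It remains to place $m_t$. We put $m_T$ at the midpoint of its base. For $t<T$, let $r$ be the last rim vertex of stage $t$ and $r'$ the first one of stage $t+1$, at distances $h$ and $h'$ from the axis. Let $Q$ and $P<Q$ be the last and first entries of $w^t$. Then $r$ and $r'$ have abscissae $t-Qh$ and $t+Ph'$, and the segment $rr'$ crosses the axis at
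$$t-(Q-P)\frac{hh'}{h+h'}\ \in\ (t-Qh,\ t)\ \subset\ (t-1,\ t).$$
Place $m_t$ there, which meets its demand.

The edge $rm_t$ lies in the triangle $c_{t-1}rc_t$, whose interior is otherwise empty. On the side of $r'$, the only other edges with abscissae in $(t-1,t+1)$ belong to stage $t+1$. They lie in the triangle $c_tr'c_{t+1}$, which the edge $m_tr'$ meets only in $r'$. So the drawing is planar and good.

For an arbitrary program, apply the same construction with $w^t_j=j+1$. The drawing may violate demands, but it is still planar. ∎

**Lemma 7 (\*).** *The graph $H(\Pi)^+$ has treewidth at most four and pathwidth at most five.*

By Lemmas 5 and 6, $H(\Pi)$ has a good drawing if and only if $\Pi$ is feasible. Lemmas 1, 4 and 7 now give the hardness in Theorem 1. Membership in $\exists\mathbb R$ is proved in [10].

## 5 Applications

**Pathwidth Three.** Instead of a long chain of hubs, we use three hubs and let the slopes return to their starting point.

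*Proof of Theorem 2.* Take an instance of 3-Partition and put $N=k(B+1)-1$. Call an index $i\in\{1,\dots,N\}$ *marked* if it is a multiple of $B+1$. The $k-1$ marked indices separate $k$ runs of $B$ unmarked indices.

The graph $H$ has hubs $u,c,v$, the edges $uc$ and $cv$ as bases, and the following rims. All spokes are edges.

- Between $c$ and $v$, there are two rims of $N$ double vertices each.
- Between $u$ and $c$, there is an *item* for each $j$, which is a rim of $\ell_j$ double vertices. There are also $k-1$ *separators*, each a rim with one double vertex.
- Between $u$ and $c$, there is one more rim, the *frame*. For $i=1,\dots,N$ in this order, it has one double vertex if $i$ is unmarked. If $i$ is marked, it has a vertex adjacent only to the hub $u$, followed by one adjacent only to the hub $c$.

This graph is planar, and deleting the hubs leaves disjoint paths. Bags consisting of two hubs and two consecutive rim vertices show that its pathwidth is at most three.

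The hubs $u$ and $v$ have degree $2N+1$ and demand $N$. The hub $c$ has degree $4N+2$ and demand $2N+1$. Inner rim vertices have demand $1$, and all other vertices have demand $0$.

No drawing exceeds any of these demands. For hubs and single vertices, this follows from their degrees. For a double vertex, D1 excludes pairing the two hubs, and pairing a hub with a double rim neighbor. Every double vertex other than a separator has such a neighbor, and the claim follows. Hence $\operatorname{seg}(H)\le |E(H)|-\sum_x d(x)$ if and only if $H$ has a good drawing. No leaves are needed.

*From a good drawing to a partition.* By Lemmas 2 and 3, every rim is straight and lies on one side of its axis. At $u$, the base is then aligned with no edge, so there are $N$ spokes on each side. The frame accounts for one side, and all items and separators lie on the other. Likewise, the two rims between $c$ and $v$ lie on opposite sides.

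By D2 and D3, the edges from $c$ to the two components of $H-c$ form two groups. Each spans an angle smaller than $\pi$, and the groups are aligned in order. The edges $cu$ and $cv$ are the middle edges of their groups. So they are aligned, and the three hubs share one axis.

Let $\alpha_1<\dots<\alpha_N$ be the $p$-values of the frame's spokes to $u$, and let $\gamma_1<\dots<\gamma_N$ be the $q$-values of its spokes to $c$. The frame lies on a line $q=A(p)$ with $A$ increasing. The set of marked indices is symmetric under $i\mapsto N+1-i$. So, whichever way the frame is oriented,
$$\gamma_i=A(\alpha_i)\quad\text{if and only if $i$ is unmarked.}$$

We now follow the slopes around the drawing, using C2, C3 and Lemma 3(b). Between $c$ and $v$, the rim on the side opposite to the frame has $p$-values $\gamma_i$ and $q$-values $A_1(\gamma_i)$, for an increasing affine map $A_1$. The other rim has $q$-values $-A_1(\gamma_i)$, and hence $p$-values $A_2(\gamma_i)$ for a decreasing affine map $A_2$.

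The $N$ vertices of the items and separators therefore have $q$-values $A_2(\gamma_i)$ and $p$-values $-\alpha_i$. Both sequences decrease, so by Lemma 3(a) these vertices are the points
$$z_i=\bigl(-\alpha_i,\ A_2(\gamma_i)\bigr).$$
The point $z_i$ lies on the line $q=A_2(A(-p))$ if and only if $i$ is unmarked.

By Lemma 3(c), each item occupies consecutive indices. There are at least three of them, so at least two are unmarked. Since the item is straight, it lies on this line and contains no marked index. The items have $kB$ vertices in total, so they fill the $k$ runs exactly. This is the required partition.

*From a partition to a good drawing.* Assign the items to consecutive indices so that they fill the runs, and assign the separators to the marked indices. Put $\alpha_i=i$ for unmarked $i$ and $\alpha_i=i-\frac12$ for marked $i$. Place $u,c,v$ on a horizontal line in this order, and draw the rims as follows.

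| Rim | Chart | Side | Points |
|---|---|---|---|
| frame | $(u,c)$ | above | $(\alpha_i,\alpha_i)$ and $(i,i)$, which coincide for unmarked $i$ |
| first rim between $c$ and $v$ | $(c,v)$ | below | $(i,\ i)$ |
| second rim between $c$ and $v$ | $(c,v)$ | above | $(3N-i,\ -i)$ |
| items and separators | $(u,c)$ | below | $(-\alpha_i,\ 3N-i)$ |

Each row is a chain under $\prec$ in the half-plane $p+q>0$. The four rows lie in four different quadrants around $c$, so the drawing is planar by C1. All rims are straight, and the demands of the hubs are met by C2 and C3. ∎

**Bandwidth.** When all states of a program are short, all stages are small.

**Theorem 3.** *Segment Number is NP-hard for planar graphs of bandwidth at most some absolute constant.*

*Proof.* Let positive integers $\ell_1,\dots,\ell_k$ and a target $L$ be an instance of Subset Sum, in binary. We use the operations in the proof of Lemma 4. Start an accumulator at $2$. For each $j$, guess $x>1$ and check that $x^2+6=5x$, so that $x\in\{2,3\}$. Compute $\ell_jx$ by repeated doubling and adding, add it to the accumulator, and delete $x$. Finally, compute $2+2\sum_j\ell_j+L$ by doubling and incrementing, and compare it with the accumulator.

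This program $\Pi$ has polynomial length and is feasible exactly when some subset sums to $L$. Its lists have bounded length, so every stage of $H(\Pi)^+$, including its leaves, has bounded size. Edges lie within a stage or between consecutive stages. Ordering the vertices stage by stage gives bounded bandwidth, and Lemmas 1, 5 and 6 complete the reduction. ∎

**Treedepth.** Two fixed programs yield gadgets of constant size that cannot be aligned with each other. Attaching many copies of them to one vertex gives the following result.

**Theorem 4 (\*).** *Segment Number is NP-hard for planar graphs of treedepth at most some absolute constant.*

## 6 Open Problems

Segment Number is polynomial for treewidth one [5], NP-hard for treewidth three, and $\exists\mathbb R$-complete for treewidth four. Our results do not settle the case of treewidth two, nor whether treewidth three is already $\exists\mathbb R$-hard. We also do not know whether the problem is $\exists\mathbb R$-hard for constant feedback vertex number or constant bandwidth. The question of Cornelsen et al. [3] about the cluster deletion number remains open as well.

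## References

1. M. A. Adnan. *Minimum segment drawings of outerplanar graphs.* Master's thesis, Bangladesh University of Engineering and Technology, 2008.
2. S. Chaplick, K. Fleszar, F. Lipp, A. Ravsky, O. Verbitsky, A. Wolff. The complexity of drawing graphs on few lines and few planes. *J. Graph Algorithms Appl.* 27, 2023. arXiv:1607.06444.
3. S. Cornelsen, G. Da Lozzo, L. Grilli, S. Gupta, J. Kratochvíl, A. Wolff. The parametrized complexity of the segment number. *GD 2023*, LNCS 14466, 97–113. arXiv:2308.15416.
4. M. G. Dobbins, L. Kleist, T. Miltzow, P. Rzążewski. $\forall\exists\mathbb R$-completeness and area-universality. *WG 2018*.
5. V. Dujmović, D. Eppstein, M. Suderman, D. R. Wood. Drawings of planar graphs with few slopes and segments. *Comput. Geom.* 38, 194–212, 2007.
6. S. Durocher, D. Mondal, R. I. Nishat, S. Whitesides. A note on minimum-segment drawings of planar graphs. *J. Graph Algorithms Appl.* 17(3), 301–328, 2013.
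7. M. R. Garey, D. S. Johnson. *Computers and Intractability.* Freeman, 1979.
8. I. Goeßmann, J. Klawitter, B. Klemz, F. Klesen, S. Kobourov, M. Kryven, A. Wolff, J. Zink. The segment number: Algorithms and universal lower bounds for some classes of planar graphs. *WG 2022*. arXiv:2202.11604.
9. N. E. Mnëv. The universality theorems on the classification problem of configuration varieties and convex polytopes varieties. *Topology and Geometry: Rohlin Seminar*, Lecture Notes in Math. 1346, 1988.
10. Y. Okamoto, A. Ravsky, A. Wolff. Variants of the segment number of a graph. *GD 2019*. arXiv:1908.08871.
11. M. A. H. Samee, M. J. Alam, M. A. Adnan, M. S. Rahman. Minimum segment drawings of series-parallel graphs with the maximum degree three. *GD 2008*.
12. M. Schaefer, D. Štefankovič. Fixed points, Nash equilibria, and the existential theory of the reals. *Theory Comput. Syst.* 60, 172–193, 2017.
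13. P. W. Shor. Stretchability of pseudolines is NP-hard. *Applied Geometry and Discrete Mathematics*, DIMACS Series 4, 531–554, 1991.

## Appendix

### A Additional Material for Section 2

*Proof of Lemma 1.* Put $s=|E(H)|-\sum_xd(x)$. There are exactly $2s$ new leaves, and each is the end of a segment. So a drawing of $H^+$ has at most $s$ segments if and only if no segment ends at a vertex of $H$.

In such a drawing, at most $\deg(x)-2d(x)$ edges of $H$ at $x$ are aligned with edges to new leaves. At least $2d(x)$ are then aligned with each other, so the drawing of $H$ is good.

Conversely, take a good drawing of $H$, with $a\ge d(x)$ aligned pairs at $x$. Extend each of the $\deg(x)-2a$ unaligned edges beyond $x$ by a short edge to a new leaf. Place the remaining $2(a-d(x))$ leaves close to $x$, in opposite pairs on new lines through $x$. After doing this at every vertex, no segment ends at a vertex of $H$. ∎

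### B Additional Material for Section 4

*Proof of Lemma 7.* For stage $t$, use the sequence of bags $\{u,v,r_j,r_{j+1}\}$ for $j=0,\dots,n$, followed by $\{u,v,r_{n+1},m_t\}$. Between stages $t$ and $t+1$, insert the bag $\{c_t,m_t,r'\}$, where $r'$ is the first rim vertex of stage $t+1$. This covers everything except the new vertices of the test stages and the leaves.

For the treewidth, replace the bags of the rim edges $xy$ and $yz$ in a test stage by the single bag $\{u,v,x,y,z\}$. Attach to it the bag $\{u,x,y,z,y_u\}$, and attach $\{u,x,y,y_u,x_u\}$ to the latter. Do the same with $v$ in place of $u$. Give each leaf a bag of size two. All bags have at most five vertices.

For the pathwidth, replace the same two bags by the sequence
$$\{x,y,x_u,x_v\},\quad\{y,x_u,x_v,y_u\},\quad\{y,x_v,y_u,y_v\},\quad\{y,y_u,y_v,z\},$$
with $u$ and $v$ added to each. Between the first two of these, insert their intersection $\{u,v,y,x_u,x_v\}$. Every vertex that has leaves now lies in a bag of size at most five, since $y_u$ and $y_v$ have none. Repeat that bag once for each leaf, and add the leaf to the copy. All bags have at most six vertices. ∎

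### C Additional Material for Section 5

*Proof of Theorem 4.* Consider two feasible programs:

- $\Pi_0$ has initial length $5$ and instructions $\mathsf{test}(3),\mathsf{test}(4)$.
- $\Pi_1$ has initial length $6$ and instructions $\mathsf{test}(3),\mathsf{test}(4),\mathsf{test}(5),\mathsf{merge}(4)$.

A *gadget of type* $\tau\in\{0,1\}$ is a copy of $H(\Pi_\tau)$ with its demands. Its last hub has eight edges, namely seven spokes and a base edge. By Lemma 5, in a good drawing they span an angle smaller than $\pi$, and the middle four have $q$-values $w_2<w_3<w_4<w_5$. The gaps between these values are in proportion $1:1:1$ for type $0$ and $1:2:1$ for type $1$. So the cross-ratio
$$\frac{(w_3-w_2)(w_5-w_4)}{(w_4-w_3)(w_5-w_2)}$$
of the four supporting lines is $1/3$ for type $0$ and $1/8$ for type $1$. This value depends only on the lines and does not change when their order is reversed. Hence, if the eight edges of one gadget are aligned with those of another, the two gadgets have the same type.

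Take an instance of 3-Partition. We say that a vertex *carries* a gadget if it is adjacent to the first hub of that gadget. Start with two vertices $g$ and $g'$, joined by a path with two inner vertices.

- Attach $k$ *bins* to $g$. A bin is a 4-cycle $a_0a_1a_2a_3$ with $a_0$ adjacent to $g$. Each of $a_1$ and $a_3$ carries one gadget of type $1$, and $a_2$ carries $B$ gadgets of type $0$.
- Attach $5k$ *children* to $g'$. For $j\le3k$, the $j$-th child carries $\ell_j$ gadgets of type $0$. Each of the other $2k$ children carries one gadget of type $1$.

Identify the last hubs of all gadgets into one vertex $c$, and give $c$ half its degree as demand. The remaining vertices outside the gadgets have demand $0$. Call the resulting graph $H$.

Delete $c$, $g$ and $g'$, and then the cycle of each bin and each child. The remaining components have bounded size. So $H$ has bounded treedepth, and passing to $H^+$ adds at most one. By Lemma 1, it remains to show that $H$ is planar, and that it has a good drawing if and only if the partition exists.

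*From a good drawing to a partition.* By D2, the edges at $c$ are consecutive for each gadget, each bin and each child, and for each of the two halves defined by $g$ and $g'$. Within a bin, they are also consecutive for the gadgets carried by $\{a_2\}$, by $\{a_1,a_2\}$ and by $\{a_2,a_3\}$. So the types in the half of $g$, read around $c$, spell the word $(1\,0^B\,1)^k$.

Both halves have $k(B+2)$ gadgets. By D3, they are aligned gadget by gadget, so the half of $g'$ spells the same word. The gadgets of the $j$-th child, for $j\le 3k$, form $\ell_j$ consecutive zeros in it. These children therefore fill the $k$ runs of $B$ zeros exactly.

*From a partition to a good drawing.* Order the gadgets in each half so that they spell $(1\,0^B\,1)^k$, keeping those of each bin and of each child together. For each type, take the drawing of Lemma 6. Draw the $j$-th gadget in the half of $g$ as the image of this drawing under the affine map
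$$(\xi,\eta)\mapsto\Bigl(\frac{T-\xi}{T},\ \ j\,\frac{T-\xi}{T}+\delta\eta\Bigr),$$
where $T$ is the number of stages of the gadget. This puts $c$ at the origin, the first hub at $(1,j)$, and all other vertices at abscissae in $(0,1)$. For small $\delta>0$, the gadgets lie in wedges that meet only at $c$. Draw the $j$-th gadget in the half of $g'$ as the reflection of this one through $c$. All demands are now met.

Place the vertices $a_1,a_2,a_3$ of the bins on the line $\xi=2$, and the children on the line $\xi=-2$, each at the height of a first hub that it carries. Place each $a_0$ on $\xi=3$, at the height of its $a_2$. Put $g=(4,0)$ and $g'=(-3,0)$, and route the path between them through $(4,Y)$ and $(-3,Y)$ for a large $Y$. The drawing is planar and good.

For an arbitrary instance, order the children arbitrarily and draw each gadget according to its own type. This may violate the demand of $c$, but it shows that $H$ is planar. ∎
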